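\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mK}{\mathcal{K}}
\newcommand{\nk}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Short Constructions of Snake-in-the-Box Codes\\ for Rank Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A snake for rank modulation is a cyclic sequence of permutations, generated by
push-to-the-top operations, which detects one error in Kendall's $\tau$-metric.
Horovitz and Etzion proved that a snake of length $M_{2n-1}$ in $S_{2n-1}$ with
three simple properties yields a snake of length $((2n+1)2n-1)M_{2n-1}$ in
$S_{2n+1}$ with the same properties. We give a short proof of this theorem. It
consists of five joins of cycles on four symbols and one rule for each further
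symbol, and it keeps no record of the transitions between the joins. The same
joins give a short proof of their conjecture on snakes of length
$\frac{(2n+1)!}{2}-2n+1$, first proved by Zhang and Ge. One more join gives
Holroyd's theorem that the length $\frac{(2n+1)!}{2}$ is attained for
$n\geq 3$, now with only three kinds of transitions. No computer search is used.
\end{abstract}

\section{Introduction}

In a flash memory it is cheap to add charge to a cell and expensive to remove
it. The \emph{rank modulation} scheme of~\cite{JMSB} copes with this asymmetry
by storing only the order of the charge levels. A group of cells holds the
permutation which lists them by decreasing charge. For instance, the levels
$(2,7,4)$ stand for $[2,3,1]$. A cell is programmed by charging it above all
the others, an operation called \emph{push-to-the-top}. A Gray code for the
scheme is a cyclic list of distinct permutations, each obtained from the
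previous one by this operation.

A small drift of charge may exchange two cells which are neighbors in the
order. Kendall's $\tau$-metric counts such exchanges, and a Gray code which
detects any one of them is called a \emph{snake-in-the-box code}, or a
\emph{snake}. A longer snake provides more logical levels. A snake in $S_N$
contains at most half of the permutations, and the problem is to get close to
this bound. For Gray codes in general we refer to the survey~\cite{Mut}.

Yehezkeally and Schwartz~\cite{YeSc} constructed snakes in $S_{2n+1}$
recursively, with lengths $M_{2n+1}=(2n+1)(2n-1)M_{2n-1}$. The ratio
$M_{2n+1}/(2n+1)!$ of these snakes tends to zero. The main theorem of Horovitz
and Etzion~\cite[Sec.~IV]{HoEt} is the better recursion
\[
M_{2n+1}=((2n+1)2n-1)M_{2n-1},
\]
for which the ratio tends to $0.4338\ldots$. They also conjectured that the
length $\frac{(2n+1)!}{2}-2n+1$ is always attained. They confirmed this in
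$S_7$ and $S_9$ with the aid of a computer, which raised the limit to
$0.4743\ldots$. Zhang and Ge~\cite{ZhGe} proved the conjecture, and
Holroyd~\cite{Hol} showed that even the length $\frac{(2n+1)!}{2}$ is attained
for $n\geq3$.

Our main purpose is a simpler proof of the recursion. As in~\cite{HoEt}, we
sort the permutations into classes by their last two entries, put a copy of the
small snake in all the classes but one, and join the copies three at a time.
Two tasks make up the work in the earlier proofs. The first is to find an order
for the joins. In~\cite{HoEt} it comes from a tree in a hypergraph, which has
nine initial edges and grows by two families of edges and five exceptional
ones. Holroyd's construction~\cite[Sec.~3]{Hol} grows by a single rule, but it
separates three classes from the rest, so it does not give the recursion. We
use his rule after five joins on four symbols, and only one class is lost. The
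second task is to ensure that the transition to be replaced in a join is still
there. Holroyd carries a record of the available transitions through his
induction. We show that the required transition is forced by the set of
codewords, so nothing has to be recorded. This extends an observation which he
makes for the small snake~\cite[Sec.~4]{Hol}. The whole proof is
Lemmas~\ref{lem:join}, \ref{lem:order} and~\ref{lem:step}.

We then recover the remaining bounds. For the conjecture we do not need the
chains of~\cite{HoEt,ZhGe} or the labeled spanning trees which connect them.
They are replaced by an induction on prefixes (Lemma~\ref{lem:block}). This
induction is a variant of one by Guo, Duan, and Xue~\cite[Sec.~3]{GDX}, who
used it for Hamiltonian paths in a different digraph and who also start from
five triples on four symbols. The idea of reaching the optimal length by
joining an even number of cycles is Holroyd's. His join has six cycles and his
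proof needs a separate construction in $S_7$. We join ten cycles, once, and
$S_7$ is no longer a special case. No proof below relies on a cited result.

Section~\ref{sec:pre} contains the definitions. Section~\ref{sec:frame}
describes the join and the order in which it is applied. The recursion is
proved in Section~\ref{sec:rec}, and the longer snakes are constructed in
Section~\ref{sec:direct}. Section~\ref{sec:concl} lists some questions.

\section{Preliminaries}
\label{sec:pre}

We write $[m]=\{1,\ldots,m\}$. A permutation in $S_m$ is a list
$[a_1,\ldots,a_m]$ of the symbols of $[m]$, and $A_m$ is the set of even
permutations. For $2\leq i\leq m$, the \emph{transition} $t_i$ moves the entry
in position $i$ to the front:
\[
t_i[a_1,\ldots,a_m]=[a_i,a_1,\ldots,a_{i-1},a_{i+1},\ldots,a_m].
\]
A \emph{Gray code} of length $M$ is a sequence of $M$ distinct permutations,
its \emph{codewords}, in which a transition leads from each codeword to the
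next, and from the last to the first. If $t_i$ leads from $\pi$ to the next
codeword, we say that $\pi$ is \emph{followed by} $t_i$.

Kendall's $\tau$-distance between two permutations is the least number of
exchanges of neighboring entries which turn one into the other. An
\emph{$(m,M,\mK)$-snake} is a Gray code of length $M$ in $S_m$ whose codewords
are pairwise at distance at least two. Exchanging the first two entries splits
$S_m$ into pairs at distance one, so $M\leq m!/2$.

By a \emph{cycle} we mean a Gray code all of whose transitions have odd
indices. These transitions preserve parity, while permutations at distance one
have opposite parities. Hence every cycle is a snake, as was noted
in~\cite{YeSc}.

From now on $N=2n+1\geq5$, and all the cycles which we construct lie in $A_N$.

\section{Framework for Joining Snakes}
\label{sec:frame}

This section has two lemmas. The first says how cycles are joined, and the
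second says in which order. The first is a standard device, whose history is
described in~\cite{Hol}.

\begin{lemma}
\label{lem:join}
Let $C_1,\ldots,C_r$ be disjoint cycles, and let $\pi_j$ be a codeword of $C_j$
which is followed by $t_{N-2}$. Suppose that for each $j$, taken modulo $r$,
there is an odd index $i_j$ with $t_{i_j}(\pi_j)=t_{N-2}(\pi_{j+1})$. If each
$\pi_j$ is followed by $t_{i_j}$ instead, then $C_1,\ldots,C_r$ become a single
cycle.
\end{lemma}
\begin{proof}
From $\pi_j$ we now move to the old successor of $\pi_{j+1}$. From there we
pass through all of $C_{j+1}$ and arrive at $\pi_{j+1}$.
\end{proof}

A \emph{triple} is a set of three even permutations
\[
[\alpha,z,x,y],\quad [\alpha,y,z,x],\quad [\alpha,x,y,z],
\]
where $\alpha$ is a sequence of $N-3$ symbols. The triples partition $A_N$.
Since
\[
t_N[\alpha,z,x,y]=[y,\alpha,z,x]=t_{N-2}[\alpha,y,z,x],
\]
and likewise after rotating $x,y,z$, we have the following case of
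Lemma~\ref{lem:join}.

\begin{cor}
\label{cor:triple}
Suppose that the members of a triple lie in three disjoint cycles and each is
followed by $t_{N-2}$. Changing these three transitions to $t_N$ joins the
cycles into one.
\end{cor}

The \emph{class} $[x,y]$ consists of the even permutations which end with
$x,y$. There are $N(N-1)$ classes, and the triple above meets $[x,y]$, $[z,x]$
and $[y,z]$. Suppose that $x,y,z$ are distinct, and that a set of classes
contains $[x,y]$ but neither $[y,z]$ nor $[z,x]$. The \emph{step} $(x,y,z)$
adds these two classes to the set.

\begin{lemma}
\label{lem:order}
Let $4\leq k\leq N$. Starting from the single class $[4,2]$, a sequence of
steps produces exactly the classes $[x,y]\neq[2,1]$ with $x,y\in[k]$.
\end{lemma}
\begin{proof}
For $k=4$ take the following steps, from top to bottom.
\[
\begin{array}{c|c}
\text{step} & \text{classes added}\\ \hline
(4,2,3) & [2,3],\ [3,4]\\
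(3,4,1) & [4,1],\ [1,3]\\
(4,1,2) & [1,2],\ [2,4]\\
(2,4,3) & [4,3],\ [3,2]\\
(4,3,1) & [3,1],\ [1,4]
\end{array}
\]
To pass from $k-1$ to $k\geq5$, let $x^+$ be the successor of $x$ in the cyclic
order $1,2,\ldots,k-1$. The class $[x,x^+]$ is present, because $2^+=3$. The
step $(x,x^+,k)$ adds $[x^+,k]$ and $[k,x]$. As $x$ runs through $[k-1]$, each
missing class which involves $k$ is added once.
\end{proof}

\section{The Recursive Construction}
\label{sec:rec}

We now carry out the steps of Lemma~\ref{lem:order} with copies of a given
snake, and then compute the resulting ratio. The recursion of~\cite{HoEt}
concerns snakes in $S_m$, $m$ odd, with three properties:
\begin{itemize}
\item[(Q1)] All the transitions have odd indices.
\item[(Q2)] The transition from the last codeword to the first is $t_m$.
\item[(Q3)] Every symbol is the last entry of some codeword.
\end{itemize}

Let $D$ be an $(N-2,M,\mK)$-snake with these properties. Say that a cycle
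\emph{fills} the class $[x,y]$ if it has exactly $M$ codewords in this class,
and for each $z\notin\{x,y\}$ one of them ends with $z,x,y$.

Given $\pi\in A_N$, rename the symbols of $D$ so that its last codeword becomes
the first $N-2$ entries of $\pi$, and append the last two entries of $\pi$ to
all the codewords. Transitions depend only on positions, so by (Q1) the result
is a cycle $D_\pi$ inside the class of $\pi$. By (Q2), $\pi$ is followed by
$t_{N-2}$ in $D_\pi$. By (Q3), $D_\pi$ fills the class of $\pi$.

\begin{lemma}
\label{lem:step}
Let $x,y,z$ be distinct. Suppose that a cycle $C$ fills $[x,y]$ and meets
neither $[y,z]$ nor $[z,x]$. Then there is a cycle which fills $[y,z]$ and
$[z,x]$, and has the same codewords as $C$ in every other class.
\end{lemma}
\begin{proof}
Some codewords of $C$ end with $z,x,y$, and some do not. Hence there is a
codeword $[\alpha,z,x,y]$ whose successor has a different ending. The only
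transitions of odd index which change the last three entries are $t_{N-2}$ and
$t_N$, and $t_N$ would lead into the class $[z,x]$. So this codeword is
followed by $t_{N-2}$. By Corollary~\ref{cor:triple}, $C$ can be joined with
$D_{[\alpha,y,z,x]}$ and $D_{[\alpha,x,y,z]}$.
\end{proof}

\begin{theorem}[Horovitz and Etzion]
\label{thm:rec}
Let $n\geq2$. From a $(2n-1,M_{2n-1},\mK)$-snake with properties (Q1)--(Q3) one
can construct a $(2n+1,M_{2n+1},\mK)$-snake with properties (Q1)--(Q3), where
\[
M_{2n+1}=((2n+1)2n-1)M_{2n-1}.
\]
\end{theorem}
\begin{proof}
Start from $D_\pi$ with $\pi\in[4,2]$, and apply Lemma~\ref{lem:step} for each
step of Lemma~\ref{lem:order} with $k=N$. The final cycle misses $[2,1]$ and
fills the other $N(N-1)-1$ classes, so it has the stated length. Being a cycle,
it is a snake and satisfies (Q1). It meets $[3,1]$ and all the classes $[1,y]$,
which gives (Q3). In particular it uses $t_N$, and a suitable choice of the
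first codeword gives (Q2).
\end{proof}

\begin{example}
Let $D$ be the snake in $S_3$ with transitions $t_3,t_3,t_3$. The five steps of
the table, followed by $(1,2,5)$, $(2,3,5)$, $(3,4,5)$ and $(4,1,5)$, give a
$(5,57,\mK)$-snake. Starting at $[1,2,3,4,5]$, the indices of its transitions,
read row by row, are
\[
\begin{array}{c}
5\,5\,3\,5\,3\,3\,5\,3\,3\,5\,5\,3\,3\,5\,5\,3\,3\,5\,5\\
3\,3\,5\,3\,3\,5\,5\,5\,3\,3\,5\,3\,5\,3\,3\,5\,3\,3\,5\\
5\,3\,5\,3\,5\,3\,3\,5\,3\,3\,5\,5\,5\,5\,3\,3\,5\,3\,3
\end{array}
\]
\end{example}

Each application of Theorem~\ref{thm:rec} multiplies the ratio
$M_{2n-1}/(2n-1)!$ by $1-\frac{1}{2n(2n+1)}$. Starting from $M_3=3$ we obtain
\begin{align*}
\lim_{n\to\infty}\frac{M_{2n+1}}{(2n+1)!}
&=\frac12\prod_{n=2}^{\infty}\Bigl(1-\frac{1}{2n(2n+1)}\Bigr)\\
&=0.4338\ldots
\end{align*}

\section{A Direct Construction from Necklaces}
\label{sec:direct}

This section is not needed for Theorem~\ref{thm:rec}. Here we apply the same
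joins to the necklaces of~\cite{HoEt}. We first join all the necklaces but one,
and then show how to include the last one.

The \emph{necklace} $\nk{\pi}$ of $\pi\in A_N$ consists of the $N-2$
permutations obtained by shifting the first $N-2$ entries of $\pi$ cyclically.
The necklaces partition $A_N$, and each of them lies in one class.

\begin{definition}
A cycle is \emph{regular} if each codeword is followed by $t_{N-2}$, unless its
whole triple lies in the cycle. A set of permutations is \emph{regular} if it
is the set of codewords of a regular cycle.
\end{definition}

A necklace is regular, since it is traversed by repeating $t_{N-2}$.

\begin{lemma}
\label{lem:merge}
Let $j\leq N-2$, and let $\pi',\pi''$ be obtained from $\pi\in A_N$ by the two
nontrivial rotations of the entries in positions $j,N-1,N$. If three disjoint
regular sets contain $\nk{\pi}$, $\nk{\pi'}$ and $\nk{\pi''}$, respectively,
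then their union is regular.
\end{lemma}
\begin{proof}
Applying $t_{N-2}$ exactly $N-2-j$ times to $\pi,\pi',\pi''$ gives a triple
with one member in each set. None of the three regular cycles contains this
triple, so each member is followed by $t_{N-2}$, and
Corollary~\ref{cor:triple} applies. The new cycle contains the triple, and no
transition has changed outside it.
\end{proof}

Let $4\leq k\leq N-1$, and let $u$ be a sequence of $N-k$ distinct symbols, the
first of which is $N$. The \emph{block} $B(u)$, of \emph{order} $k$, is the
union of the necklaces of all even permutations which begin with $u$. These
necklaces are distinct, since at most one member of a necklace begins with $N$.
For $k\geq5$, the block $B(u)$ is the disjoint union of the blocks $B(u,i)$,
where $i$ runs through the $k$ symbols outside $u$.

\begin{lemma}
\label{lem:block}
If $\pi\in A_N$ begins with $u$, then $B(u)\setminus\nk{\pi}$ is regular.
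\end{lemma}
\begin{proof}
We use induction on the order $k$. For $k=4$, call the symbols outside $u$ by
the names $1,2,3,4$, so that $\pi$ ends with $2,1$. For distinct $x,y\in[4]$,
exactly one even permutation begins with $u$ and ends with $x,y$. Rotating the
entries $z,x,y$ in it, for a third symbol $z\in[4]$, gives the ones which end
with $y,z$ and with $z,x$. So Lemma~\ref{lem:merge} carries out the five steps
in the proof of Lemma~\ref{lem:order}, and these collect all the necklaces of
$B(u)$ except $\nk{\pi}$.

For $k\geq5$, name the symbols outside $u$ by the residues modulo $k$, so that
$\pi=[u,0,\ldots,1,2]$. Put $\pi_0=\pi$, and for each $i\neq0$ choose an even
permutation
\[
\pi_i=[u,i,\ldots,i+1,i+2].
\]
This is possible, since the dots stand for at least two symbols. By induction,
the sets $R_i=B(u,i)\setminus\nk{\pi_i}$ are regular. Rotating the entries
$i,i+1,i+2$ of $\pi_i$ gives
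\begin{align*}
\pi_i'&=[u,i+1,\ldots,i+2,i],\\
\pi_i''&=[u,i+2,\ldots,i,i+1].
\end{align*}
Their last entries show that $\pi_i'\neq\pi_{i+1}$ and $\pi_i''\neq\pi_{i+2}$.
Hence $\nk{\pi_i'}\subseteq R_{i+1}$ and $\nk{\pi_i''}\subseteq R_{i+2}$.

Start with $R_2$. For $i=1,\ldots,k-1$ in turn, the current set contains
$R_{i+1}$, and Lemma~\ref{lem:merge} adds $\nk{\pi_i}$ and $R_{i+2}$ to it. In
this way each $R_i$, and each $\nk{\pi_i}$ with $i\neq0$, enters exactly once.
The result is $B(u)\setminus\nk{\pi_0}$.
\end{proof}

\begin{theorem}[Zhang and Ge]
\label{thm:direct}
For every $n\geq2$ there is a snake of length $\frac{(2n+1)!}{2}-2n+1$ in
$S_{2n+1}$ which uses only $t_{2n-1}$ and $t_{2n+1}$.
\end{theorem}
\begin{proof}
The block $B(N)$ is the union of the classes $[x,y]$ with $x,y\neq N$. Choose
$\pi\in[2,1]$ which begins with $N$. By Lemma~\ref{lem:block}, the set
$R=B(N)\setminus\nk{\pi}$ is regular. Let $x^+$ be the successor of $x$ in the
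cyclic order $1,2,\ldots,N-1$, and consider all the triples of the form
\[
[\alpha,N,x,x^+],\quad[\alpha,x^+,N,x],\quad[\alpha,x,x^+,N].
\]
The necklace of the first member lies in $R$, because $[x,x^+]\neq[2,1]$. A
necklace in $[N,x]$ has exactly one member with $x^+$ in position $N-2$, and a
necklace in $[x^+,N]$ has exactly one member with $x$ there. So each necklace
outside $B(N)$ meets exactly one of these triples. Applying
Lemma~\ref{lem:merge} once for each triple adds all these necklaces to $R$.

We obtain a cycle through $A_N\setminus\nk{\pi}$, of length $N!/2-(N-2)$. It
was built from necklaces by Lemma~\ref{lem:merge} alone, which introduces only
$t_N$.
\end{proof}

These snakes meet every class, so they satisfy (Q1)--(Q3) for a suitable first
codeword. The cases $n=3,4$ give the remaining bounds of~\cite{HoEt}.

\begin{cor}
There are snakes of length $2515$ in $S_7$ and of length $181433$ in $S_9$.
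Starting Theorem~\ref{thm:rec} from the second one gives the limiting ratio
\[
\frac{181433}{9!}\prod_{n=5}^{\infty}\Bigl(1-\frac{1}{2n(2n+1)}\Bigr)
=0.4743\ldots
\]
\end{cor}

For $N\geq7$ the last necklace can be included by one join of ten cycles.

\begin{lemma}
\label{lem:full}
Every block $B(u)$ of order $k\geq5$ is regular.
\end{lemma}
\begin{proof}
Let $k=5$. For $i$ modulo $5$ put
\begin{align*}
v_i&=[u,i,i+1,i+4,i+3,i+2],\\
w_i&=[u,i,i+1,i+2,i+4,i+3],
\end{align*}
where the symbols outside $u$ are named by residues so that $v_0$ is even.
Adding $1$ to the five residues is an even permutation of the symbols, so every
$v_i$ is even. The permutation $w_i$ is another member of the triple of $v_i$.
Since $u$ has length $N-5$,
\begin{align*}
t_N(v_i)&=[i+2,u,i,i+1,i+4,i+3]\\
&=t_{N-2}(w_i),\\
t_{N-4}(w_i)&=[i,u,i+1,i+2,i+4,i+3]\\
&=t_{N-2}(v_{i+1}).
\end{align*}
By Lemma~\ref{lem:block}, each block $B(u,i)$ splits into two regular sets,
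namely $\nk{v_i}$ and $B(u,i)\setminus\nk{v_i}$. The second one contains $w_i$.
Neither contains the whole triple of $v_i$ and $w_i$, so both $v_i$ and $w_i$
are followed by $t_{N-2}$. Lemma~\ref{lem:join}, applied to
$v_0,w_0,v_1,w_1,\ldots,v_4,w_4$, joins the ten cycles into one cycle through
$B(u)$. It is regular, because the triples of these ten codewords lie in
$B(u)$.

For $k>5$, the block $B(u,0)$ is regular by induction. Repeat the inductive
step of Lemma~\ref{lem:block} with $B(u,0)$ in place of $R_0$. The result is
all of $B(u)$.
\end{proof}

\begin{theorem}
\label{thm:perfect}
For every $n\geq3$ there is a snake of the optimal length $\frac{(2n+1)!}{2}$
in $S_{2n+1}$. It can be chosen to use only $t_{2n-3}$, $t_{2n-1}$ and
$t_{2n+1}$, with $t_{2n-3}$ occurring exactly five times.
\end{theorem}
\begin{proof}
The block $B(N)$ has order $N-1\geq6$, so it is regular by
Lemma~\ref{lem:full}. Repeat the proof of Theorem~\ref{thm:direct} with
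$R=B(N)$. The join of ten cycles is made once. It introduces $t_{N-4}$ five
times, and the later joins only change $t_{N-2}$ to $t_N$.
\end{proof}

The first assertion of Theorem~\ref{thm:perfect} is Holroyd's
theorem~\cite{Hol}. He also notes, using a theorem of Rankin~\cite{Ran}, that
no cycle through all of $A_N$ uses only two kinds of transitions. Three is
therefore the least possible number.

\section{Conclusions and Future Research}
\label{sec:concl}

The recursion of Horovitz and Etzion follows from a join of three cycles, five
steps on four symbols, and one rule for adding a symbol. Applied to necklaces,
the same tools lose a single necklace, and one join of ten cycles recovers it.
We have not addressed the following questions.
\begin{enumerate}
\item How fast can one compute the position of a given permutation in the
snakes of Section~\ref{sec:direct}, and the permutation in a given position?
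\item What is the greatest length of a snake in $S_{2n+1}$ which uses only
$t_{2n-1}$ and $t_{2n+1}$?
\item Can blocks be used to construct snakes of length $(1-o(1))(2n)!/2$ in
$S_{2n}$, whose existence is conjectured in~\cite{Hol}?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{GDX}
J.~Guo, M.~Duan, and J.~Xue, ``Hamiltonian paths in the permutation digraphs
$P(n,n-2)$,'' arXiv:2608.15287, 2026.

\bibitem{Hol}
A.~E. Holroyd, ``Perfect snake-in-the-box codes for rank modulation,''
\emph{IEEE Trans. Inf. Theory}, vol.~63, 2017; arXiv:1602.08073.

\bibitem{HoEt}
M.~Horovitz and T.~Etzion, ``Constructions of snake-in-the-box codes for rank
modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1311.4703.

\bibitem{JMSB}
A.~Jiang, R.~Mateescu, M.~Schwartz, and J.~Bruck, ``Rank modulation for flash
memories,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~2659--2673, 2009.

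\bibitem{Mut}
T.~M\"utze, ``Combinatorial Gray codes---an updated survey,'' \emph{Electron.
J. Combin.}, Dynamic Survey DS26, 2nd ed., 2024.

\bibitem{Ran}
R.~A. Rankin, ``A campanological problem in group theory,'' \emph{Proc.
Cambridge Philos. Soc.}, vol.~44, pp.~17--25, 1948.

\bibitem{YeSc}
Y.~Yehezkeally and M.~Schwartz, ``Snake-in-the-box codes for rank modulation,''
\emph{IEEE Trans. Inf. Theory}, vol.~58, 2012; arXiv:1107.3372.

\bibitem{ZhGe}
Y.~Zhang and G.~Ge, ``Snake-in-the-box codes for rank modulation under
Kendall's $\tau$-metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016;
arXiv:1506.02740.

\end{thebibliography}

\end{document}
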